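\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\E{\mathcal{E}_Z}
\def\RE{\mathcal{R}}
\def\G{\mathcal{G}}
\def\PP{\mathcal{P}}
\def\Sym{\mathcal{S}}
\def\h{\mathfrak{h}}
\def\F{\mathfrak{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[A uniqueness theorem for Hartree--Fock atoms]
{A uniqueness theorem for helium and closed shell ions in Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hartree--Fock functional of an atom with $N$ electrons and
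nuclear charge $Z$, with no symmetry imposed on the spin orbitals. For $N=2$
we prove that the minimizer is unique and non-degenerate whenever $Z\geq2$.
This settles the case of helium; the earlier result needed $Z\geq35$. When the
electrons fill the first $n$ hydrogen shells, we prove that the charge beyond
which the minimizer is always unique equals
$\bigl(\frac{112}{9\pi^2}-\frac{10}{3\pi}+o(1)\bigr)nN$ as $n\to+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition of $\E$ and main results}
Let $Z>0$ and put
\[
\h=-\frac12\Delta-\frac{Z}{|x|}.
\]
Write $\PP_N$ for the set of orthogonal projections of rank $N$ in
$L^2(\R^3;\C^2)$ with range in $H^1$. The Hartree--Fock energy of
$\gamma\in\PP_N$ is
\begin{equation}\label{eq:HF}
\E(\gamma)=\tr(\h\gamma)
+\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy.
\end{equation}
Here $\gamma(x,y)$ is the $2\times2$ matrix kernel of $\gamma$, $|\gamma(x,y)|$
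is its Hilbert--Schmidt norm, and $\rho_\gamma(x)=\tr_{\C^2}\gamma(x,x)$.

Lieb and Simon~\cite{lisi} proved that $\E$ has a minimizer in $\PP_N$ if
$Z>N-1$; see also~\cite{lions}. The problem is not convex, and the uniqueness
of the minimizer is a long-standing question, for which we refer to the
surveys~\cite{bach,lbli}. A unique minimizer must be invariant under rotations
of space and spin. The natural candidates are therefore the closed shells
\[
N=N_n=\sum_{k=1}^n2k^2=\frac{n(n+1)(2n+1)}{3}=2,\,10,\,28,\dots
\]
Our first theorem concerns helium and all positive two-electron ions. The
Hilbert--Schmidt norm of an operator is written $\|\cdot\|_2$.

\begin{thm}\label{thm:main}
Let $N=2$ and $Z\geq2$. Then $\E$ has exactly one minimizer $\gamma_*$ in
$\PP_2$. It has the form $\gamma_*=|\phi\rangle\langle\phi|\otimes1_{\C^2}$ with
$\phi$ positive and radial, and it is non-degenerate in the sense that
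\[
\E(\gamma)\geq\E(\gamma_*)+\frac{Z^2}{2000}\|\gamma-\gamma_*\|_2^2
\quad\text{for all }\gamma\in\PP_2.
\]
\end{thm}

\begin{remark}
The closest earlier work is that of Griesemer and Hantsch~\cite{grha}, who
proved uniqueness for $N=2$ and $Z\geq35$. To our knowledge uniqueness was not
known for any neutral atom. A restriction on $Z$ is needed, because the
conclusion fails for some $Z>1$, see~\cite{grha,rust}. Computations place the
symmetry breaking near $Z=1.06$~\cite{burt}. We do not determine this
non-integer threshold, but Theorem~\ref{thm:main} covers every integer $Z>1$.
\end{remark}

For general $N$, let $Z_*(N)$ be the infimum of all $Z_0\geq N-1$ such that the
minimizer in $\PP_N$ is unique for every real $Z>Z_0$. Thus $Z_*(2)\leq2$. It
is shown in~\cite{grha} that $Z_*(N_n)$ is finite, with an upper bound of order
$N_n^2$. The next theorem shows that the true order is $N_n^{4/3}$, and gives
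the constant.

\begin{thm}\label{thm:shells}
For every $n\geq1$ and $Z\geq(n+5)N_n$, the functional $\E$ has exactly one
minimizer in $\PP_{N_n}$. Furthermore,
\[
\lim_{n\to+\infty}\frac{Z_*(N_n)}{nN_n}
=c_*:=\frac{112}{9\pi^2}-\frac{10}{3\pi}=0.1998\dots
\]
\end{thm}

Our use of a spectral gap follows the work of Fournais and Persson
Sundqvist~\cite{fps} on the oscillators
$-d^2/dt^2+(t^{k+1}/(k+1)-\alpha)^2$, which builds on~\cite{hepe}; see
also~\cite{hele}. They rule out a minimum away from the symmetric point
$\alpha=0$ by controlling the second derivative in $\alpha$. Its sign is decided
by comparing a trial state bound for the lowest level with a lower bound for
the next level, and that lower bound comes from a commutator estimate, scaling
and a solvable operator. We find such a parameter $\alpha$ in the two-electron
problem and make a similar comparison. The next level is now a nonlinear
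quantity, and its lower bound is the main step.

Section~\ref{sec:aux} contains two criteria for uniqueness and the bounds
needed to check them. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:two}, and Theorem~\ref{thm:shells} in
Section~\ref{sec:shells}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Introduction}
For functions with values in a real Euclidean space we put
\[
D(f,g)=\iint\frac{f(x)\cdot g(y)}{|x-y|}\,dx\,dy,\qquad D(f)=D(f,f)\geq0.
\]
The quadratic form of an operator $L$ is written $L[u]$, and scalar operators
act componentwise. We write $\lambda_j(L)$ for the eigenvalues in increasing
order, counted with multiplicity. In $L^2(\R^3)$ the operator $\h$ has the
eigenvalues $-Z^2/(2k^2)$, $k\geq1$, of multiplicity $k^2$.

We realize the quaternions $\HH$ as the real algebra of complex matrices
$\bigl(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\bigr)$, with
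norm $(|a|^2+|b|^2)^{1/2}$. Then $\bar p$ is the adjoint matrix, and
$\re p=(p+\bar p)/2$, $\im p=(p-\bar p)/2$. Every complex $2\times2$ matrix is
uniquely of the form $P+iQ$ with $P,Q\in\HH$, where $i$ is the complex unit.
For $\HH$-valued functions let $\langle p,q\rangle=\int\bar pq\,dx\in\HH$. An
\emph{orthonormal pair} is a pair $p,q\in H^1(\R^3;\HH)$ with $\|p\|=\|q\|=1$
and $\langle p,q\rangle=0$. We define
\begin{align*}
\RE(p)&=2\h[p]+D(|p|^2),\\
\G(p,q)&=\h[p]+\h[q]+D(|p|^2,|q|^2)-2D(\im\bar pq).
\end{align*}

The following normal form extends the orbital mixing of Coulson and
Fischer~\cite{cofi} to complex orbitals with non-collinear spins. The
quaternions express time reversal symmetry, compare~\cite{fuku}.

\begin{lemma}\label{lem:normal}
For every $\gamma\in\PP_2$ there are an orthonormal pair $p,q$ and
$\alpha\in[0,\pi/4]$ such that $\gamma(x,y)=X(x)X(y)^*$ with
$X=p\cos\alpha+iq\sin\alpha$. The energy is
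\begin{equation}\label{eq:curve}
\E(\gamma)=\RE(p)\cos^4\alpha+2\G(p,q)\cos^2\alpha\sin^2\alpha
+\RE(q)\sin^4\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let the columns of $X=P+iQ$ be an orthonormal basis of the range of $\gamma$.
Then $\gamma(x,y)=X(x)X(y)^*$ and
\[
X^*X=\varrho+im,\qquad\varrho=|P|^2+|Q|^2,\qquad m=2\im\bar PQ.
\]
Since $\int X^*X\,dx=1$, we have $\|P\|^2+\|Q\|^2=1$ and
$\im\langle P,Q\rangle=0$. Multiplication of $X$ by $e^{i\vartheta}$ leaves
$\gamma$ unchanged and replaces $P$ by $P\cos\vartheta-Q\sin\vartheta$. We
choose $\vartheta$ to maximize $\|P\|$. Then $\re\langle P,Q\rangle=0$ and
$\|Q\|\leq\|P\|$. Hence $P=p\cos\alpha$ and $Q=q\sin\alpha$ as required. If
$Q=0$, we take for $q$ any function completing $p$ to an orthonormal pair.

We have $\rho_\gamma=2\varrho$ and
\[
|\gamma(x,y)|^2=\tr_{\C^2}\bigl((X^*X)(x)(X^*X)(y)\bigr)
=2\varrho(x)\varrho(y)+2m(x)\cdot m(y).
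\]
Therefore $\E(\gamma)=2\h[P]+2\h[Q]+D(\varrho)-D(m)$, which
is~\eqref{eq:curve} after expansion.
\end{proof}

If $\psi$ is real and normalized, Bessel's inequality gives
$|\langle\psi,p\rangle|^2+|\langle\psi,q\rangle|^2\leq1$ for every orthonormal
pair. Take for $\psi$ the ground state of a real Schr\"odinger operator $L$ in
$L^2(\R^3)$, and use
$L[u]\geq\lambda_2\|u\|^2-(\lambda_2-\lambda_1)|\langle\psi,u\rangle|^2$. This
yields
\begin{equation}\label{eq:kyfan}
L[p]+L[q]\geq\lambda_1(L)+\lambda_2(L).
\end{equation}

For Theorem~\ref{thm:shells} we need the Fock operator
\[
\F_\gamma=\h+\rho_\gamma*|x|^{-1}-K_\gamma,
\]
where $K_\gamma$ has the kernel $\gamma(x,y)/|x-y|$. Recall that
$0\leq K_\gamma\leq\rho_\gamma*|x|^{-1}$ when $\gamma\geq0$. We use two
classical facts, valid for $Z>N-1$. Every minimizer $\gamma$ in $\PP_N$ projects
onto eigenfunctions belonging to the $N$ lowest eigenvalues of
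$\F_\gamma$~\cite{lisi}. Every minimizing sequence has a subsequence that
converges in norm to a minimizer~\cite{lions}.

Let $\Sym_N$ be the convex set of operators $0\leq\gamma\leq1$ with
$\tr\gamma\leq N$ and finite kinetic energy that commute with all rotations of
space and of spin. The functional~\eqref{eq:HF} attains its minimum on $\Sym_N$,
by the direct method as in~\cite{lisi}. Indeed, the kinetic energy is bounded
along a minimizing sequence. Under weak limits the nuclear attraction is then
continuous, and the kinetic energy and the double integral, whose integrand is
non-negative, are lower semicontinuous.

\subsection{Positive second derivative}
For $Z\geq1$ the Hartree functional $\RE$ has a minimizer $\phi\geq0$ among real
normalized functions, see~\cite[Section~VII]{lieb} or~\cite{lions}. We put
$E_R=\RE(\phi)$.

The right hand side of~\eqref{eq:curve} is even in $\alpha$, and its second
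derivative at $\alpha=0$ is $4(\G(p,q)-\RE(p))$. So $\G$ plays the role of the
next level. A gap between $E_R$ and $\G$ gives a global conclusion.

\begin{lemma}\label{lem:crit2}
Let $Z\geq1$ and $\theta>0$. Suppose that $E_R+\theta\leq-5Z^2/8$, and that
$E_R+\theta\leq\G(p,q)$ for all orthonormal pairs. Then $\phi$ is positive and
radial, and $\gamma_*=|\phi\rangle\langle\phi|\otimes1_{\C^2}$ satisfies
\[
\E(\gamma)\geq\E(\gamma_*)+\frac\theta4\|\gamma-\gamma_*\|_2^2
\quad\text{for all }\gamma\in\PP_2.
\]
\end{lemma}

\begin{proof}
We have $\E(\gamma_*)=E_R$. The Euler--Lagrange equation reads
$L\phi=\epsilon\phi$, where $L=\h+\phi^2*|x|^{-1}$ in $L^2(\R^3)$, and
\[
\epsilon=E_R-\h[\phi]\leq E_R+\frac{Z^2}2\leq-\frac{Z^2}8-\theta
\leq\lambda_2(L)-\theta.
\]
Thus $\phi$ is the ground state of $L$, and in particular positive. For
normalized $u\in H^1(\R^3;\HH)$ we get
\begin{equation}\label{eq:hartree}
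\RE(u)-E_R=2(L[u]-\epsilon)+D(|u|^2-\phi^2)
\geq2\theta\bigl(1-|\langle\phi,u\rangle|^2\bigr).
\end{equation}
Applied to the rotations of $\phi$, this shows that $\phi$ is radial.

Write $\gamma$ as in Lemma~\ref{lem:normal}. By~\eqref{eq:curve}
and~\eqref{eq:hartree},
\begin{align*}
\E(\gamma)-E_R
&\geq2\theta\bigl(1-|\langle\phi,p\rangle|^2\bigr)\cos^4\alpha
+2\theta\cos^2\alpha\sin^2\alpha\\
&=2\theta\cos^2\alpha\,\bigl(1-|\langle\phi,p\rangle|^2\cos^2\alpha\bigr).
\end{align*}
Here $2\cos^2\alpha\geq1$. Since
$\tr(\gamma\gamma_*)=|\int\phi X\,dx|^2\geq2|\langle\phi,p\rangle|^2\cos^2\alpha$
and $\|\gamma-\gamma_*\|_2^2=4-2\tr(\gamma\gamma_*)$, the claim follows.
\end{proof}

The second criterion is cruder, but holds for every $N$. Its proof expands the
energy around a critical point and lets the spectral gap absorb the exchange
term. Arguments of this type appear in~\cite{bbhs,grha}.

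\begin{lemma}\label{lem:critN}
Let $Z>N$, let $\gamma_*$ minimize $\E$ on $\Sym_N$, and put
$\F=\F_{\gamma_*}$. Then $\tr\gamma_*=N$. If
\begin{equation}\label{eq:gap}
d:=\lambda_{N+1}(\F)-\lambda_N(\F)>2Z,
\end{equation}
then $\gamma_*$ is the spectral projection of $\F$ for its $N$ lowest
eigenvalues, and
\[
\E(\gamma)\geq\E(\gamma_*)+\frac{d-2Z}{2}\|\gamma-\gamma_*\|_2^2
\quad\text{for all }\gamma\in\PP_N.
\]
\end{lemma}

\begin{proof}
By Newton's theorem, $\h\leq\F\leq\h+N/|x|$. So the negative spectrum of $\F$
is discrete and infinite. The first order condition says that $\gamma_*$
minimizes $\tr(\F\gamma)$ on $\Sym_N$. As $\F$ commutes with the rotations,
averaging shows that $\gamma_*$ does so among all $0\leq\gamma\leq1$ with
$\tr\gamma\leq N$. Hence $\tr\gamma_*=N$, and $\gamma_*$ is the spectral
projection if $d>0$.

For $\gamma\in\PP_N$ and $\xi=\gamma-\gamma_*$ we have
\[
\E(\gamma)-\E(\gamma_*)=\tr(\F\xi)+\frac12D(\rho_\xi)
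-\frac12\iint\frac{|\xi(x,y)|^2}{|x-y|}\,dx\,dy.
\]
For fixed $y$, the operator $\h-Z/|x-y|$ is the mean of two hydrogen operators
of charge $2Z$, so it is at least $-2Z^2$. Thus $|x-y|^{-1}\leq\F/Z+2Z$, and the
double integral is at most $\tr((\F/Z+2Z)\xi^2)$.

Put $\xi_+=(1-\gamma_*)\gamma(1-\gamma_*)$ and
$\xi_-=\gamma_*(1-\gamma)\gamma_*$. These operators are non-negative, their sum
is $\xi^2$, and each has trace $\|\xi\|_2^2/2$. Also
$\tr(\F\xi)=\tr(\F\xi_+)-\tr(\F\xi_-)$. Consequently
\[
\E(\gamma)-\E(\gamma_*)\geq\frac{\|\xi\|_2^2}{2}
\Bigl[\Bigl(1-\frac1{2Z}\Bigr)\lambda_{N+1}(\F)
-\Bigl(1+\frac1{2Z}\Bigr)\lambda_N(\F)-2Z\Bigr].
\]
Both eigenvalues are negative, so the bracket is at least $d-2Z$.
\end{proof}

\subsection{Upper bounds}
For two electrons the textbook trial state is good enough.

\begin{lemma}\label{lem:trial}
For $Z\geq1$ we have $E_R\leq A_Z:=-(Z-5/16)^2$.
\end{lemma}

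\begin{proof}
The function $u=(z^3/\pi)^{1/2}e^{-z|x|}$ has $\RE(u)=z^2-2Zz+5z/8$. Take
$z=Z-5/16$.
\end{proof}

If $\gamma\in\Sym_N$, then $\F_\gamma$ decomposes into radial operators, one for
each angular momentum $\ell\geq0$, occurring with multiplicity $2(2\ell+1)$. For
$k>\ell$ we let $\epsilon_{k,\ell}$ be eigenvalue number $k-\ell$ of the radial
operator with angular momentum $\ell$.

\begin{lemma}\label{lem:fock}
If $Z>N$ and $\gamma\in\Sym_N$, then
\[
-\frac{Z^2}{2k^2}\leq\epsilon_{k,\ell}\leq-\frac{(Z-N)^2}{2k^2}.
\]
\end{lemma}

\begin{proof}
Apply the min--max principle to $\h\leq\F_\gamma\leq\h+N/|x|$ for each $\ell$.
\end{proof}

\subsection{Lower bounds}
We now bound $\G$ from below. Fix an orthonormal pair $p,q$ and put
\[
\varrho=\frac{|p|^2+|q|^2}{2},\qquad
v=\Bigl(\frac{|p|^2-|q|^2}{2},\,\bar pq\Bigr)\in\R\oplus\HH=\R^5.
\]
Then $|v|=\varrho$, $\int\varrho\,dx=1$ and $\int v\,dx=0$. Hence
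\[
\Gamma_\pm(x,y)=\varrho(x)\varrho(y)\pm v(x)\cdot v(y)
\]
are symmetric probability densities with marginal $\varrho$. We introduce
\begin{gather*}
T=\frac12\bigl(\|\nabla p\|^2+\|\nabla q\|^2\bigr),\qquad
T_0=\|\nabla\sqrt\varrho\|^2,\qquad
U=2\int\frac{\varrho}{|x|}\,dx,\\
V_\pm=\iint\frac{\Gamma_\pm(x,y)}{|x-y|}\,dx\,dy=D(\varrho)\pm D(v),\qquad
W=U-V_-.
\end{gather*}
If $v_0$ is the first component of $v$, then
$D(|p|^2,|q|^2)=D(\varrho)-D(v_0)$ and $D(v_0)+D(\im\bar pq)\leq D(v)$. It
follows that
\begin{equation}\label{eq:Gsplit}
\G(p,q)\geq T-ZU+D(\varrho)-2D(v)
=T-\Bigl(Z-\frac32\Bigr)U-\frac32W-\frac12V_+.
\end{equation}
The last term is handled by a commutator estimate in the variable $x-y$.

\begin{lemma}\label{lem:commutator}
We have $T_0\leq T$ and $V_+\leq\sqrt{T-T_0/2}$.
\end{lemma}

\begin{proof}
Regard $z=(p,q)$ as an $\R^8$-valued function. For $b\in\R^5$ we have
$b\cdot v=\frac12z\cdot S(b)z$, with a symmetric matrix $S(b)$ that is linear in
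$b$. The algebraic identity $|v|=|z|^2/2$ implies $\|S(b)\|\leq|b|$. Therefore
$|\nabla v|^2\leq2\varrho|\nabla z|^2$, and
\begin{equation}\label{eq:angular}
0\leq\int_{\varrho>0}\frac{|\nabla v|^2-|\nabla\varrho|^2}{4\varrho}\,dx
\leq T-T_0.
\end{equation}

Put $\Gamma=\Gamma_+$ and $F=\sqrt\Gamma$. The matrix
$M(y)=\varrho(y)+S(v(y))$ is non-negative, $\int M\,dy$ is the identity, and
$F(x,y)=2^{-1/2}|M(y)^{1/2}z(x)|$. Using also the symmetry of $F$, we see that
$F\in H^1(\R^6)$ and
\begin{equation}\label{eq:diag}
\|F\|=1,\qquad\|\nabla_xF\|^2=\|\nabla_yF\|^2\leq T.
\end{equation}

Next we estimate the mixed term. Fix $j\in\{1,2,3\}$, write a dot for
$\partial_j$, and let a prime indicate evaluation at $y$ instead of $x$. Where
$\varrho>0$, put $\zeta=v/\varrho$. Since $v\cdot\dot v=\varrho\dot\varrho$, we
have $\dot v=\dot\varrho\zeta+a$ with $a\perp\zeta$ and
$|a|^2=|\dot v|^2-\dot\varrho^2$. Where $\varrho=0$, put $a=0$. With
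$c=1+\zeta\cdot\zeta'$, we have on the set where $\Gamma>0$
\begin{gather*}
\Gamma=\varrho\varrho'c,\qquad
\partial_{x_j}\Gamma=\varrho'(\dot\varrho c+a\cdot\zeta'),\qquad
\partial_{y_j}\Gamma=\varrho(\dot\varrho'c+\zeta\cdot a'),\\
\partial_{x_j}\partial_{y_j}\Gamma
=\dot\varrho\dot\varrho'c+\dot\varrho\,\zeta\cdot a'
+\dot\varrho'a\cdot\zeta'+a\cdot a'.
\end{gather*}
Hence
\[
\partial_{x_j}\partial_{y_j}\Gamma-4\,\partial_{x_j}F\,\partial_{y_j}F
=\Bigl(a-\frac{a\cdot\zeta'}{c}(\zeta+\zeta')\Bigr)\cdot a'\leq|a||a'|,
\]
because the vector in parentheses is the reflection of $a$ in the hyperplane
orthogonal to $\zeta+\zeta'$. Weak derivatives vanish almost everywhere on level
sets, so the left hand side is zero almost everywhere on the set where
$\Gamma=0$. Since $\varrho,v\in W^{1,1}$, the integral of
$\partial_{x_j}\partial_{y_j}\Gamma$ over $\R^6$ is zero. Thus
\[
-4\langle\partial_{x_j}F,\partial_{y_j}F\rangle
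\leq\Bigl(\int|a|\,dx\Bigr)^2\leq\int_{\varrho>0}\frac{|a|^2}{\varrho}\,dx.
\]
Summing over $j$ and using~\eqref{eq:angular}, we get
$-\langle\nabla_xF,\nabla_yF\rangle\leq T-T_0$. By~\eqref{eq:diag}, the operator
$\nabla_{\mathrm{rel}}=(\nabla_x-\nabla_y)/2$ therefore satisfies
\[
\|\nabla_{\mathrm{rel}}F\|^2\leq\frac14\bigl(2T+2(T-T_0)\bigr)=T-\frac{T_0}2.
\]

Finally, $\omega=(x-y)/|x-y|$ has $\nabla_{\mathrm{rel}}\cdot\omega=2/|x-y|$. An
integration by parts gives the Coulomb uncertainty principle
\[
V_+=-\iint F\,\omega\cdot\nabla_{\mathrm{rel}}F\,dx\,dy
\leq\|\nabla_{\mathrm{rel}}F\|.\qedhere
\]
\end{proof}

To estimate $W$ we bound the repulsion from below by a sum of one-particle
potentials, as in the Kantorovich duality of~\cite{bdg}. We choose these so that
the resulting operator is solvable. For $\delta>0$ let
\[
Y(r)=\frac{\delta}{e^{\delta r}-1},\qquad
\mathfrak H_\delta=-\frac12\Delta-Y(|x|)\quad\text{in }L^2(\R^3).
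\]
This is the Hulth\'en operator.

\begin{lemma}\label{lem:hulthen}
For all $r,s>0$,
\begin{equation}\label{eq:dual}
\frac1r+\frac1s-\frac1{r+s}\leq Y(r)+Y(s)+\frac\delta2.
\end{equation}
Furthermore, $\lambda_1(\mathfrak H_\delta)=-\frac12(1-\delta/2)^2$ if
$\delta<2$, and $\lambda_2(\mathfrak H_\delta)=-\frac12(1/2-\delta)^2$ if
$\delta<1/2$.
\end{lemma}

\begin{proof}
The function $f(r)=1/r-Y(r)$ has $f(0+)=\delta/2$ and, with $t=\delta r/2$,
\[
f''(r)=\frac{\delta^3}{4}\Bigl(\frac1{t^3}-\frac{\cosh t}{\sinh^3t}\Bigr).
\]
The derivative of $\sinh t\,(\cosh t)^{-1/3}$ is
$\frac23(\cosh t)^{2/3}+\frac13(\cosh t)^{-4/3}$, which is at least $1$ by the
inequality between the means. So $\sinh^3t\geq t^3\cosh t$, and $f$ is convex.
Hence
\[
f(r)+f(s)\leq f(0+)+f(r+s)\leq\frac\delta2+\frac1{r+s},
\]
which is~\eqref{eq:dual}.

On radial functions, the negative eigenvalues of $\mathfrak H_\delta$ are
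$-\frac12(1/k-k\delta/2)^2$ for the integers $k\geq1$ with $k^2\delta<2$,
see~\cite[Problem~68]{flug}. For $\delta<1/2$, the positive function
$u(r)=e^{-(1/2-\delta)r}(1-e^{-\delta r})^2$ solves
\[
-\frac12u''+\frac{\delta^2}{4\sinh^2(\delta r/2)}u-Yu
=-\frac12\Bigl(\frac12-\delta\Bigr)^2u
\]
on the half-line, so it is the ground state of this operator. For $\ell\geq1$ we
have $\ell(\ell+1)/(2r^2)\geq\delta^2/(4\sinh^2(\delta r/2))$. Thus no
eigenvalue with $\ell\geq1$ lies below the second radial one.
\end{proof}

\begin{lemma}\label{lem:scaling}
We have
\[
U\leq\sqrt{5T/2},\qquad W\leq\sqrt{21T/10},\qquad W\leq\sqrt{3T_0}.
\]
\end{lemma}

\begin{proof}
For $L=-\frac12\Delta-1/|x|$, the inequality~\eqref{eq:kyfan} gives
$T-U\geq-5/8$. Next we integrate~\eqref{eq:dual}, with $r=|x|$ and $s=|y|$,
against $\Gamma_-$. Since $|x-y|\leq r+s$,
\[
W\leq2\int Y\varrho\,dx+\frac\delta2.
\]
For $\delta=2/5$, Lemma~\ref{lem:hulthen} and~\eqref{eq:kyfan} give
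\[
T-W\geq\mathfrak H_{2/5}[p]+\mathfrak H_{2/5}[q]-\frac15
\geq-\frac8{25}-\frac1{200}-\frac15=-\frac{21}{40}.
\]
For $\delta=1$ we get
$T_0-W\geq2\mathfrak H_1[\sqrt\varrho]-\frac12\geq-\frac34$.

These three inequalities hold for every orthonormal pair. A unitary dilation of
the pair multiplies $T$ and $T_0$ by $t^2$, and $U$ and $W$ by $t$. Optimizing
over $t>0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:G}
For $Z\geq2$ and every orthonormal pair,
\[
\G(p,q)\geq B_Z:=-(0.8Z+0.085)^2.
\]
\end{lemma}

\begin{proof}
Write $\max(W,0)=w\sqrt T$. By Lemma~\ref{lem:scaling}, $w^2\leq21/10$ and
$T_0\geq w^2T/3$. Lemma~\ref{lem:commutator} then gives
\[
\frac32W+\frac12V_+\leq\Bigl(\frac32w+\frac12\sqrt{1-w^2/6}\Bigr)\sqrt T.
\]
The factor in parentheses increases with $w$ on $[0,\sqrt{21/10}]$.
From~\eqref{eq:Gsplit} we thus obtain $\G(p,q)\geq T-\beta\sqrt T\geq-\beta^2/4$,
where
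\[
\beta=\Bigl(Z-\frac32\Bigr)\sqrt{\frac52}+\frac32\sqrt{\frac{21}{10}}
+\frac12\sqrt{\frac{13}{20}}.
\]
Squaring shows that the three roots are less than $1.582$, $1.45$ and $0.807$.
So $0<\beta<1.582Z+0.2055\leq1.6Z+0.17$ for $Z\geq2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:two}

For $Z\geq2$, the bounds in Lemmas~\ref{lem:trial} and~\ref{lem:G} satisfy
\[
B_Z-A_Z=(0.2Z-0.3975)(1.8Z-0.2275)\geq\frac{Z}{800}\cdot1.6Z=\frac{Z^2}{500}.
\]
Also $B_Z\leq-0.64Z^2\leq-5Z^2/8$. Both assumptions of Lemma~\ref{lem:crit2}
therefore hold with $\theta=Z^2/500$, and its conclusion is
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:shells}}\label{sec:shells}

In this section $N=N_n$. We let $\gamma_H\in\PP_N\cap\Sym_N$ be the spectral
projection of $\h$ for its first $n$ shells.

\begin{lemma}\label{lem:explicit}
If $Z\geq(n+5)N$, then the minimizer in $\PP_N$ is unique. It belongs to
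$\Sym_N$ and occupies exactly the levels $\epsilon_{k,\ell}$ with $k\leq n$.
\end{lemma}

\begin{proof}
Let $\gamma_*$ minimize $\E$ on $\Sym_N$. Its levels with $k\leq n$ have total
multiplicity $N$. By Lemma~\ref{lem:fock}, all other levels lie above them by at
least
\[
\frac12\Bigl(\frac{Z-N}{n}-\frac{Z}{n+1}\Bigr)
\Bigl(\frac{Z-N}{n}+\frac{Z}{n+1}\Bigr)
>\frac{4N}{n(n+1)}\cdot\frac{Z}{n+1}=\frac{4(2n+1)}{3(n+1)}Z\geq2Z.
\]
So Lemma~\ref{lem:critN} applies.
\end{proof}

To find the limit we must locate the levels near the gap more precisely. In the
next two lemmas, $n\to+\infty$ along some sequence, and $Z$ and $\gamma$ depend
on $n$ in such a way that, for a fixed $C>0$,
\begin{equation}\label{eq:setting}
C^{-1}\leq\frac{Z}{nN}\leq C,\qquad\gamma\in\Sym_N,\qquad\tr\gamma=N,\qquad
\E(\gamma)\leq\E(\gamma_H).
\end{equation}
We measure lengths in units of $n^2/Z$ and energies in units of $Z^2/n^2$. We put
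$r=|x|$ and $\tau=N/Z$, which is of order $1/n$. The repulsion becomes
$1/(Z|x-y|)$, and by Newton's theorem
\[
\h=-\frac{\Delta}{2n^2}-\frac1r,\qquad
\F_\gamma=\h+\tau\frac{g_n(r)}{r}-\frac{K_\gamma}{Z},\qquad
g_n(r)=\int\min(1,r/s)\,d\mu_n(s).
\]
Here $\mu_n$ is the distribution of $|x|$ under $\rho_\gamma/N$. Define $g$ in
the same way from the probability measure
\[
d\mu(s)=\frac2\pi\,s^{1/2}(2-s)^{3/2}\,ds,\qquad0<s<2.
\]
Then $g$ is concave and increases from $0$ to $1$. The potential
$\Phi(r)=g(r)/r$ is bounded and $C^1$ on $(0,+\infty)$, and $|r\Phi'|\leq\Phi$.

The first lemma is proved by the standard perturbation argument for the
convergence of Thomas--Fermi densities~\cite{lisiTF}.

\begin{lemma}\label{lem:density}
Under~\eqref{eq:setting}, $g_n\to g$ uniformly on $[0,+\infty)$.
\end{lemma}

\begin{proof}
We write $t_\pm=\max(\pm t,0)$. The virial theorem for hydrogen gives
$\int\rho_{\gamma_H}/r\,dx=2n^3$. By Newton's theorem the repulsion energy of
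$\gamma_H$ is then at most $\tau n^3$. Hence
\[
\tr\bigl((\h+\tfrac12)\gamma\bigr)\leq\E(\gamma_H)+\frac N2
\leq-\tr(\h+\tfrac12)_-+\tau n^3.
\]
For real $f\in C_c(\R^3)$ and $t\in\R$ it follows that
\[
t\int f\rho_\gamma\,dx
\geq\tr(\h+\tfrac12)_--\tr(\h+\tfrac12+tf)_--\tau n^3.
\]
Weyl's law~\cite[Chapter~4]{flw} states that, in $L^2(\R^3;\C^2)$,
\[
\lim_{n\to+\infty}n^{-3}\tr\Bigl(-\frac{\Delta}{2n^2}+V\Bigr)_-
=\frac1{15\pi^2}\int(2V_-)^{5/2}\,dx
\]
whenever $V\in L^1_{\mathrm{loc}}$ and $V_-\in L^{5/2}$. We divide by $n^3$, let
$n\to+\infty$, and then let $t\to0$ from both sides. The result is
\[
n^{-3}\int f\rho_\gamma\,dx\to
\frac1{3\pi^2}\int f\,\Bigl(\frac2r-1\Bigr)_+^{3/2}dx.
\]
Since $N/n^3\to2/3$, the probability measures $\mu_n$ converge weakly to the
probability measure $\mu$. So $g_n\to g$ pointwise. All these functions increase
from $0$ to $1$ and $g$ is continuous, so the convergence is uniform.
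\end{proof}

The mean of $\Phi$ over a Kepler orbit of energy $-1/2$ and eccentricity $e$ is
\[
I(e)=\frac1\pi\int_0^\pi g(1-e\cos\vartheta)\,d\vartheta.
\]
This function is even and concave on $[-1,1]$, hence non-increasing on $[0,1]$.
The substitution $s=1-\cos\vartheta$ turns $d\mu$ into
$\frac2\pi\sin^2\vartheta\,(1+\cos\vartheta)\,d\vartheta$, and gives
\[
\frac\pi2g(1-\cos\vartheta)
=\frac\vartheta2-\frac{\sin2\vartheta}4+\frac{\sin^3\vartheta}3
+(1-\cos\vartheta)
\Bigl(\frac{3(\pi-\vartheta)}2-2\sin\vartheta-\frac{\sin2\vartheta}4\Bigr).
\]
The right hand side equals $\pi-5/3$ at $\vartheta=\pi/2$, and its integral over
$(0,\pi)$ is $\pi^2-56/9$. Thus
\begin{equation}\label{eq:cstar}
I(0)=2-\frac{10}{3\pi},\qquad I(1)=2-\frac{112}{9\pi^2},\qquad I(0)-I(1)=c_*.
\end{equation}

\begin{lemma}\label{lem:levels}
Under~\eqref{eq:setting}, both $\epsilon_{n,n-1}$ and
$\max_{\ell<k\leq n}\epsilon_{k,\ell}$ are equal to
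\[
-\frac12+\tau I(0)+o(1/n),
\]
and both $\epsilon_{n+1,0}$ and $\inf_{k>n,\,\ell<k}\epsilon_{k,\ell}$ are equal
to
\[
-\frac12+\frac1n+\tau I(1)+o(1/n).
\]
\end{lemma}

\begin{proof}
We first reduce to a local potential. By the Cauchy--Schwarz and Hardy
inequalities, and since $\|\gamma\|_2^2\leq N$,
\[
0\leq\frac{K_\gamma[u]}{Z}\leq\frac{2\sqrt N}{Z}\|u\|\|\nabla u\|
\leq\frac{n\sqrt N}{Z}\bigl(\|u\|^2+n^{-2}\|\nabla u\|^2\bigr),
\]
where $n\sqrt N/Z=O(n^{-3/2})$. By this and Lemma~\ref{lem:density}, $\F_\gamma$
lies, up to additive constants of size $o(1/n)$, between two operators of the
form $L(\tau)$, where
\[
L(\sigma)=-\frac{\hbar^2}2\Delta-\frac zr+\sigma\Phi,\qquad
n\hbar=1+o(1/n),\qquad z=1+o(1/n).
\]
By the min--max principle it is enough to prove the lemma for $L(\tau)$. For this
operator $\epsilon_{k,\ell}$ increases with $k$, and $\epsilon_{\ell+1,\ell}$
increases with $\ell$. So the maximum is attained with $k=n$, and the infimum
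with $k=n+1$.

Let $k=n$ or $k=n+1$, and let $\ell<k$ depend on $n$ in such a way that
$\ell/n\to\sqrt{1-e^2}$ with $0\leq e\leq1$. We claim that
\begin{equation}\label{eq:shift}
\epsilon_{k,\ell}=-\frac12+\frac{k-n}{n}+\tau I(e)+o(1/n).
\end{equation}
Since $I(1)\leq I(e)\leq I(0)$, the lemma follows from~\eqref{eq:shift} by
passing to subsequences.

By the Feynman--Hellmann formula and the mean value theorem,
\[
\epsilon_{k,\ell}=-\frac{z^2}{2\hbar^2k^2}+\tau\int_0^{+\infty}\Phi u^2\,dr,
\]
where $u$ is the real normalized reduced radial eigenfunction of $L(\sigma)$ with
indices $k,\ell$, for some $\sigma\in(0,\tau)$. So we must show that the integral
tends to $I(e)$. The eigenvalue $E$ of $u$ tends to $-1/2$, and
$-\hbar^2u''=Q_nu$, where
\[
Q_n=2E+\frac{2z}r-2\sigma\Phi-\frac{\hbar^2\ell(\ell+1)}{r^2}
\longrightarrow Q=\frac{e^2-(r-1)^2}{r^2}
\]
in $C^1_{\mathrm{loc}}(0,+\infty)$. The virial theorem gives
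\[
z\int\frac{u^2}{r}\,dr=-2E+\sigma\int(2\Phi+r\Phi')u^2\,dr=O(1),
\]
so the measures $u^2dr$ lose no mass at $r=0$. For bounded Lipschitz functions
$\chi$ vanishing near zero, the equation gives
$-\int Q_n\chi^2u^2\,dr\leq\hbar^2\int(\chi')^2u^2\,dr$. Since $Q_n\leq-1/4$ on
$[3,+\infty)$ for large $n$, no mass is lost at infinity either. The same
inequality shows that every weak limit $\nu$ of $u^2dr$ is carried by the set
where $Q\geq0$. Thus $\nu$ is a probability measure on
$[1-e,1+e]\cap(0,+\infty)$. If $e=0$, it is the unit mass at $r=1$, and
$\int\Phi\,d\nu=I(0)$.

Let $e>0$. We have $\hbar^2(u^2)'''+4Q_n(u^2)'+2Q_n'u^2=0$, and in the limit
\begin{equation}\label{eq:invariant}
\int(2Qf'+Q'f)\,d\nu=0\quad\text{for all }f\in C_c^\infty(0,+\infty).
\end{equation}
On the open interval $(1-e,1+e)$, this first order equation forces $\nu$ to be a
multiple of $Q^{-1/2}dr$. That measure satisfies~\eqref{eq:invariant} by itself,
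because $(2Qf'+Q'f)Q^{-1/2}=2(f\sqrt Q)'$. Since $Q'\neq0$ at the zeros of $Q$,
it follows that $\nu$ has no atoms at the endpoints. With $r=1-e\cos\vartheta$ we
have $Q^{-1/2}dr=r\,d\vartheta$. Hence $d\nu=\pi^{-1}r\,d\vartheta$, and
$\int\Phi\,d\nu=I(e)$. This proves~\eqref{eq:shift}.
\end{proof}

We can now bound $Z_*$ from both sides.

\begin{lemma}\label{lem:above}
If $c>c_*$, then $Z_*(N)\leq cnN$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise there is, for infinitely many $n$, a charge $Z\geq cnN$ at which the
minimizer is not unique. By Lemma~\ref{lem:explicit}, $Z<(n+5)N$. For large $n$
we have $Z>N$, and a minimizer $\gamma_*$ on $\Sym_N$
satisfies~\eqref{eq:setting} by Lemma~\ref{lem:critN}. By
Lemma~\ref{lem:levels} and~\eqref{eq:cstar}, its gap is, in the original units,
\[
d=\frac{Z^2}{n^2}\Bigl(\frac1n-\tau c_*+o(1/n)\Bigr)
\geq\frac{Z^2}{n^3}\Bigl(1-\frac{c_*}c+o(1)\Bigr).
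\]
Since $Z/n^3\to+\infty$, the condition~\eqref{eq:gap} holds for large $n$. Then
Lemma~\ref{lem:critN} gives uniqueness, a contradiction.
\end{proof}

\begin{lemma}\label{lem:below}
If $0<c<c_*$, then $Z_*(N)\geq cnN$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise there are infinitely many $n$ for which the minimizer $\gamma_Z$ is
unique for every $Z\geq cnN$. By uniqueness, $\gamma_Z\in\Sym_N$. If $Z_j\to Z$,
then $\gamma_{Z_j}$ has bounded kinetic energy and is a minimizing sequence for
$\E$. By compactness and uniqueness it converges to $\gamma_Z$ in norm. The rank
of $\gamma_Z$ in each angular momentum sector is therefore independent of
$Z\geq cnN$. By Lemma~\ref{lem:explicit}, $\gamma_Z$ occupies exactly $n$ radial
levels with $\ell=0$ and one with $\ell=n-1$. No occupied level of a minimizer
lies above an unoccupied one, so
\[
\epsilon_{n,n-1}\leq\epsilon_{n+1,0}.
\]
On the other hand, $Z=cnN$ and $\gamma=\gamma_Z$ satisfy~\eqref{eq:setting}. In
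the scaled units, Lemma~\ref{lem:levels} and~\eqref{eq:cstar} give
\[
\epsilon_{n+1,0}-\epsilon_{n,n-1}=\frac1n\Bigl(1-\frac{c_*}c+o(1)\Bigr),
\]
which is negative for large $n$. This is a contradiction.
\end{proof}

Lemmas~\ref{lem:explicit}, \ref{lem:above} and~\ref{lem:below} together give
Theorem~\ref{thm:shells}.\qed

\end{document}
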